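\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rp}{\mathbb{R}P}
\newcommand{\cp}{\mathbb{C}P}
\title[Positive scalar curvature and symmetric groups]{On positive scalar curvature for symmetric groups and equivariant fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The non-spin case of the Gromov--Lawson--Rosenberg conjecture is proved for all symmetric groups: a closed orientable manifold of dimension at least five with such a fundamental group, and with non-spin universal cover, carries a metric of positive scalar curvature. The same holds for every group built from dihedral groups by forming products and wreath products with symmetric groups. For spin manifolds, the odd-primary part of the conjecture is proved for all finite Coxeter groups.

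The proofs fill free actions by actions whose singular set has codimension at least three. Power operations show that the existence of enough fillings passes to wreath products.
\end{abstract}
\maketitle

\section{Introduction}

A principal motivation for calculating the bordism and connective $K$-homology of finite groups is the existence problem for metrics of positive scalar curvature (see \cite{bg}). In dimensions at least five, the Gromov--Lawson--Rosenberg conjecture predicts that Dirac operators provide the only obstructions. In particular, an orientable manifold with finite fundamental group and non-spin universal cover should always carry such a metric.

The spin case is known for groups with periodic cohomology \cite{ks,bgs} and for certain $2$-groups of small rank, including the dihedral groups \cite{malhotra} and $\zed/4\times\zed/4$ \cite{bgr}. The non-spin case is known for elementary abelian $2$-groups \cite{br1,joachim}. Away from the toral classes, it is also known for elementary abelian groups of odd order \cite{br2,hanke16} and then for all abelian groups of odd order \cite{hanke21}. These results rest on a calculation for the Sylow subgroups, which are abelian or of rank at most two. They do not reach the symmetric groups $\symm_m$, whose Sylow subgroups have unbounded rank and unbounded nilpotency class at every prime.

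This paper proves the non-spin case for $\symm_m$, for all $m$ and in all dimensions at least five (Theorem \ref{thm:nonspin}). The result covers a class of groups which contains the dihedral groups and is closed under products and under $G\mapsto G\wr\symm_m$. It includes all finite Coxeter groups without a factor of type $D_{2k}$ ($k\geq2$), $E_7$, $E_8$ or $H_4$. For a spin manifold whose fundamental group is any finite Coxeter group, it is shown that there is no obstruction at odd primes: the manifold carries a metric of positive scalar curvature if and only if its Sylow $2$-cover does (Theorem \ref{thm:spin}). The $2$-primary part of the spin case is not settled here.

The main difficulty in such problems is to put metrics on the Toda brackets which arise from the K\"unneth theorem \cite{br1,hanke21}; iterated wreath products give rise to brackets of arbitrary complexity. Here no metric is constructed on a bracket. A free $G$-manifold is instead \emph{filled} by a $G$-manifold whose singular set has codimension at least three, and equivariant surgery supplies the metric (Proposition \ref{prop:fill}). Bordism of such $G$-manifolds extends to a cohomology theory with products and power operations, in which the universal covering defines a class $\iota$. At odd primes, $\iota$ is shown to be a linear combination of closed $G$-manifolds with coefficients in ordinary cobordism (Section \ref{sect:odd}). This property passes to wreath products and forces all $p$-torsion classes to bound.

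At the prime two, torsion of order at least four is treated by a connectivity argument (Section \ref{sect:two}), and torsion of order two is reduced to elementary abelian groups. As in Powell's work on connective $K$-theory \cite{powell}, it is important to use the naturality of $V\mapsto H^*(BV)$ with respect to all linear maps, rather than a fixed basis of $V$.

The use of fixed point data to study free actions goes back to Conner and Floyd \cite{cf}. The geometric description of cobordism and its power operations is that of Quillen \cite{quillen1} and tom Dieck \cite{td}.

\tableofcontents

\section{Background}

\subsection{Definitions and notation}

Groups are finite unless stated otherwise, $C_n$ is the cyclic group of order $n$ and $\field=\field_2$. Homology is integral unless coefficients are indicated; the homology of a spectrum is reduced.

The symbols $\Omega_*$ and $\Omega^*$ denote either oriented or spin (co)bordism. The choice is specified in each section, and in the spin case an `orientation' means a spin structure. An oriented $G$-manifold has a $G$-invariant orientation; in the spin case, this means that the action is lifted to the spin structure.

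\begin{nota}
Let $\Omega^+_n(BG)\subset\Omega_n(BG)$ be the subgroup of classes represented by manifolds of positive scalar curvature. Let $H^+_n(G)\subset H_n(G)$ be the image of $\Omega^{SO,+}_n(BG)$.
\end{nota}

The following standard facts are used without further comment.
\begin{enumerate}
\item After inverting $2$, the map $MSpin\to MSO$ is an equivalence. These ring spectra are then complex orientable, with torsion-free coefficients.
\item Localized at $2$, $MSO$ is a wedge of suspensions of $H\zed$ and $H\field$, and the Thom class is the projection onto a summand \cite{wall}. Hence, if the homology groups of a connective spectrum $Y$ are finite $2$-groups, then $\Omega^{SO}_*(Y)\to H_*(Y)$ has an additive section. If $2^k$ annihilates $H_*(Y)$, it annihilates $\Omega^{SO}_*(Y)$.
\end{enumerate}

\subsection{Recollections on surgery}

\begin{thm}\label{thm:bordism}
\cite[Theorems 4.1 and 4.11]{rs}
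Let $N$ be a closed connected manifold of dimension $n\geq5$ with fundamental group $G$ (not necessarily finite), and let $u:N\to BG$ classify its universal cover.
\begin{enumerate}
\item If $N$ is spin, it admits a metric of positive scalar curvature if and only if $[N,u]\in\Omega_n^{Spin,+}(BG)$.
\item (Jung, Stolz; see also \cite{fuhring}.) If $N$ is oriented and its universal cover is not spin, it admits a metric of positive scalar curvature if and only if $u_*[N]\in H_n^+(G)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:surgery}
\cite{bb,hanke08}
If a closed $G$-manifold carries an invariant metric of positive scalar curvature, then so does any $G$-manifold obtained from it by an equivariant surgery of codimension at least three.
\end{thm}

\section{Equivariant fillings}

This section reduces the construction of metrics to a question in a multiplicative cohomology theory. It applies to both oriented and spin bordism.

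\subsection{Admissible actions}

\begin{defn}
A $G$-manifold $W$ is \emph{admissible} if, whenever $g\neq1$ fixes $w\in W$, the endomorphism $g-1$ of $T_wW$ has rank at least three. Let $\orb_n(G)$ be the bordism group of closed oriented admissible $G$-manifolds of dimension $n$, the bordisms being admissible as well.
\end{defn}

Free actions are admissible, so passage to the $G$-cover defines a morphism of $\Omega_*$-modules
\[
\iota:\Omega_*(BG)\to\orb_*(G).
\]

\begin{prop}\label{prop:fill}
The kernel of $\iota:\Omega_n(BG)\to\orb_n(G)$ is contained in $\Omega_n^+(BG)$.
\end{prop}

\begin{proof}
Let $W$ be a compact oriented admissible $G$-manifold with free boundary. An invariant compact neighbourhood $U\subset\mathrm{int}\,W$ of the non-free points is constructed by treating the conjugacy classes of subgroups $H\neq1$ in order of decreasing cardinality, starting from $U=\emptyset$.

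Suppose that $U$ contains the earlier orbit types in its interior. The $H$-fixed points of $W\setminus\mathrm{int}\,U$ form a compact manifold with boundary in $\partial U$, on which $N_G(H)/H$ acts freely. Choose a handle decomposition of the quotient relative to its boundary, lift it, and thicken by the normal bundle. This enlarges $U$ by equivariant handles
\[
G\times_H\big(D^a\times D^b\times D(R)\big),\quad\text{attached along}\quad G\times_H\big(S^{a-1}\times D^b\times D(R)\big),
\]
where $H$ acts trivially on $D^a\times D^b$ and $R$ is the normal representation. By admissibility, $\dim R\geq3$.

A handle with $a=0$ adds round spheres of dimension at least two to $\partial U$. Any other handle changes $\partial U$ by an equivariant surgery of codimension $b+\dim R\geq3$. By Theorem \ref{thm:surgery}, the final $\partial U$ has an invariant metric of positive scalar curvature. Since $G$ acts freely on $W\setminus\mathrm{int}\,U$, the quotient is a bordism over $BG$ between $\partial W/G$ and $\partial U/G$.
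\end{proof}

\subsection{The associated cohomology theory}

Let $Q$ be a manifold without boundary, with trivial $G$-action. A \emph{cycle} of degree $q$ on $Q$ is an admissible $G$-manifold $W$ of dimension $\dim Q-q$, together with a proper invariant smooth map $f:W\to Q$ and an invariant orientation of $TW-f^*TQ$. Cobordisms are cycles on $Q\times\reals$ which are transverse to $Q\times\{0,1\}$. Write $\Lambda^q_G(Q)$ for the group of cobordism classes.

Any map $Q'\to Q$ is homotopic to one transverse to $f$. The fibre product $W\times_QQ'$ is then admissible, since its normal bundle in $W\times Q'$ is pulled back from $Q$. Thus only non-equivariant transversality is needed, and the arguments which apply to ordinary cobordism (cf.\ \cite[Section 1]{quillen1}) show that $\Lambda_G^*$ is a cohomology theory on finite complexes, hence on finite spectra. One has $\Lambda^{-n}_G(\mathrm{pt})=\orb_n(G)$, and $\Lambda_1^*=\Omega^*$. Statements concerning infinite complexes are to be understood on each finite subcomplex.

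The following structure is defined on cycles.
\begin{enumerate}
\item Products $\Lambda_G^*(Q)\otimes\Lambda_H^*(Q')\to\Lambda^*_{G\times H}(Q\times Q')$. In particular, $\Lambda_G^*$ is a module over $\Omega^*$, and there is a pairing $\langle\,,\rangle:\Lambda^q_G(Q)\otimes\Omega_n(Q)\to\orb_{n-q}(G)$.
\item For $H\subset G$, an $\Omega^*$-linear induction $\ind:\Lambda_H^*\to\Lambda^*_G$, given by $W\mapsto G\times_HW$.
\item A principal $G$-bundle over $Q$ is a cycle of degree zero. This defines $\iota_G\in\Lambda_G^0(BG)$, which satisfies
\[
\langle\iota_G,z\rangle=\iota(z),\qquad\iota_{G\times H}=\iota_G\times\iota_H,\qquad\iota_G|_{BH}=\ind\,\iota_H.
\]
\end{enumerate}

\subsection{Power operations}

Let $p$ be a prime, assumed odd in the spin case. For a free $C_p$-manifold $E$ approximating $EC_p$, write $D_pQ=(Q^p\times E)/C_p$.

If $W\to Q$ is a cycle of degree $q\in4\zed$, then $W^p\times E\to D_pQ$ is a cycle for the group $G\wr C_p$. It is admissible because an element with a fixed point must lie in $G^p$. This construction commutes with transverse pull-back, so it defines a natural operation
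\[
P:\Lambda_G^q(Q)\to\Lambda^{pq}_{G\wr C_p}(D_pQ).
\]
For $a\in\Omega^q(Q)$ represented by $A\to Q$, let $P_0(a)\in\Omega^{pq}(D_pQ)$ be the usual power, represented by $(A^p\times E)/C_p$.

For a $G^p$-cycle $W$ on $Q^p$, let $\tr(W)$ be the cycle on $D_pQ$ obtained by inducing $W\times E$ from $G^p$ to $G\wr C_p$. The ordinary transfer $\Omega^*(Q^p)\to\Omega^*(D_pQ)$ is denoted by $\tr_0$.

\begin{lem}\label{lem:power}
Whenever the operations are defined, the following identities hold:
\begin{enumerate}
\item $P(\iota_G)=\iota_{G\wr C_p}$;
\item $P(w\cdot a)=P(w)\cdot P_0(a)$, for $a\in\Omega^*(Q)$;
\item $P(\sum_iw_i)=\sum_iP(w_i)+\sum\tr(w_{i_1}\times\cdots\times w_{i_p})$, the last sum running over the $C_p$-orbits of non-constant sequences;
\item $\tr(X\cdot a)=\ind(X)\cdot\tr_0(a)$, for $X\in\orb_*(G^p)$ and $a\in\Omega^*(Q^p)$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case the two sides are represented by isomorphic cycles. For (2), first take an external product and then use naturality with respect to the diagonal.
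\end{proof}

A stable form is required at $p=2$, for oriented bordism. For a finite spectrum $Y$, let $D_2Y$ be its extended square. Choose $j$ such that $\Sigma^{4j}Y$ is a pointed space, apply $P$ to cycles supported away from the base point, and use the Thom isomorphism for $4j$ copies of the regular representation of $C_2$. This gives a natural operation $P:\Lambda^0_G(Y)\to\Lambda^0_{G\wr C_2}(D_2Y)$, which is independent of $j$ by Lemma \ref{lem:power}(2) (cf.\ \cite[Chapter VIII]{bmms}).

\begin{nota}
Write $f:Y\rightsquigarrow Y'$ for a stable map $Y\to MSO\wedge Y'$. It induces maps $f_*$ in bordism and in integral homology, and a map $f^*$ on $\Lambda^*_G$, such that $\langle w,f_*z\rangle=\langle f^*w,z\rangle$.
\end{nota}

Since $MSO$ is an $E_\infty$-ring spectrum, one can form $f\wedge f'$ and $D_2f$. Since the Thom class $MSO\to H\zed$ is an $E_\infty$-map, these induce isomorphisms in integral homology if $f$ and $f'$ do.

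\begin{lem}\label{lem:stable}
For classes $w,w'$ of degree zero,
\[
(f\wedge f')^*(w\times w')=f^*w\times f'^*w'\quad\text{and}\quad(D_2f)^*P(w)=P(f^*w).
\]
\end{lem}

\begin{proof}
The map $f$ factors across $T\wedge Y'$, for a finite spectrum $T$ with a map $a:T\to MSO$, and $f^*w$ is the pull-back of $a\times w$. The first identity follows from the multiplicativity of $MSO$. The second follows from naturality and Lemma \ref{lem:power}(2), because $P_0(a)$ is the composite $D_2T\to D_2MSO\to MSO$.
\end{proof}

\section{Odd primes}\label{sect:odd}

Throughout this section, $p$ is odd and $\Omega$ denotes spin bordism.

\subsection{Constant classes}

\begin{defn}
A class $w\in\Lambda^*_G(Q)$ is \emph{constant} if, for some integer $k$ prime to $p$, $kw$ is a finite sum $\sum_iX_i\cdot a_i$ with $X_i\in\orb_{4d_i}(G)$ and $a_i\in\Omega^*(Q)$.

The group $G$ is \emph{good at $p$} if, for a Sylow $p$-subgroup $S$, the restriction of $\iota_G$ to each finite subcomplex of $BS$ is constant.
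\end{defn}

\begin{prop}\label{prop:odd_fill}
If $G$ is good at $p$, then $\iota$ vanishes on the $p$-primary torsion of $\Omega_*(BG)$.
\end{prop}

\begin{proof}
By the transfer, such a class is the image of a $p$-primary torsion class $z\in\Omega_n(Q)$, where $Q$ is a finite skeleton of $BS$. Then $k\iota(z)=\sum_iX_i\cdot\langle a_i,z\rangle$. Each $\langle a_i,z\rangle$ is a $p$-primary torsion element of $\Omega_*$, hence is zero. Since $k$ is prime to $p$, $\iota(z)=0$.
\end{proof}

\begin{prop}\label{prop:cyclic}
Suppose that a Sylow $p$-subgroup $S$ of $G$ is cyclic and that a generator of $S$ is conjugate in $G$ to its inverse. Then $G$ is good at $p$. In particular, $\symm_p$ is good at $p$.
\end{prop}

\begin{proof}
The case $S=1$ is clear. Otherwise, localize at $p$ and fix a complex orientation $x\in\Omega^2(\cp^\infty)$. Let $c$ denote complex conjugation. On replacing $x$ by $(x-c^*x)/2$, one may suppose that $c^*x=-x$.

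The Atiyah--Hirzebruch spectral sequence shows that the odd degree part of $\Omega_*(BS)$ is generated as an $\Omega_*$-module by the lens spaces $L^{2j-1}=S^{2j-1}/S$, $j\geq1$. For $j\geq2$, the disc $G\times_SD^{2j}$ is an admissible filling. For $j=1$, the class in $\Omega_1(BG)\cong H_1(G)$ is equal to its negative, hence is zero. Thus $\iota_G$ pairs trivially with $\Omega_{\mathrm{odd}}(BS)$.

The circle bundle $\pi:L^{2k+1}\to\cp^k$ has a Gysin sequence
\[
\Lambda_G^0(\cp^k)\xrightarrow{\pi^*}\Lambda^0_G(L^{2k+1})\xrightarrow{\pi_!}\Lambda^{-1}_G(\cp^k).
\]
The module $\Omega_*(\cp^k)$ is free on generators of even degree, and $\Lambda_G^*(\cp^k)\cong\orb_*(G)[x]/(x^{k+1})$ is its $\orb_*(G)$-valued dual. For such a generator $b$, one has $\langle\pi_!\iota_G,b\rangle=\pm\langle\iota_G,\pi^!b\rangle=0$, since $\pi^!b$ has odd degree. Hence $\pi_!\iota_G=0$ and
\[
\iota_G|_{L^{2k+1}}=\sum_jX_j\cdot\pi^*x^j,\qquad X_j\in\orb_{2j}(G).
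\]

Complex conjugation acts on $L^{2k+1}$, covering $c$ and inverting the fundamental group. By the hypothesis on $S$, it preserves the isomorphism class of the principal $G$-bundle, so it fixes $\iota_G$. Averaging over this involution removes the terms with $j$ odd. Thus $\iota_G|_{L^{2k+1}}$ is constant, and these lens spaces exhaust $BS$.
\end{proof}

\subsection{Products and wreath products}

\begin{thm}\label{thm:odd_closure}
Let $G$ and $H$ be good at $p$. Then the following groups are good at $p$:
\begin{enumerate}
\item any group containing $G$ as a subgroup of index prime to $p$;
\item $G\times H$;
\item $G\wr\symm_m$, for every $m$.
\end{enumerate}
\end{thm}

\begin{proof}
Induction and external products preserve constant classes, which gives (1) and (2). The group $G\wr\symm_m$ contains, with index prime to $p$, a product of groups of the form $G\wr\symm_p\wr\cdots\wr\symm_p$. It therefore suffices to treat $G\wr\symm_p$, which has Sylow subgroup $S\wr C_p$. In the rest of the proof, all classes are induced from $G\wr C_p$ to $G\wr\symm_p$.

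First, $P(X)\in\Lambda^*_{G\wr\symm_p}(E/C_p)$ is constant for every $X\in\orb_{4d}(G)$. Indeed, $X^p$ is a spin $(G\wr\symm_p)$-manifold, because the dimension of $X$ is divisible by four. If $Z$ is an admissible $\symm_p$-manifold, then $X^p\times Z$ is an admissible $(G\wr\symm_p)$-manifold: for an element outside $G^p$ the rank condition holds on $Z$, and for a non-trivial element of $G^p$ it holds on $X^p$. Thus $Z\mapsto X^p\times Z$ defines an $\Omega^*$-linear transformation $\Lambda^*_{\symm_p}\to\Lambda^{*-4dp}_{G\wr\symm_p}$, which preserves constant classes. It sends $\iota_{\symm_p}|_{E/C_p}$ to $P(X)$, so the claim follows from Proposition \ref{prop:cyclic}.

Now let $Q$ approximate a skeleton of $BS$, put $w=\iota_G|_Q$, and write $kw=\sum_iX_i\cdot a_i$ with $k>0$ prime to $p$. By Lemma \ref{lem:power}(2)--(4),
\[
P(kw)=\sum_iP(X_i)\cdot P_0(a_i)+\sum\ind(X_{i_1}\times\cdots\times X_{i_p})\cdot\tr_0(a_{i_1}\times\cdots\times a_{i_p}),
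\]
where $P(X_i)$ is pulled back from $E/C_p$. This class is constant, by the previous paragraph. On the other hand, Lemma \ref{lem:power}(3) gives
\[
P(kw)=kP(w)+\frac{k^p-k}{p}\,\tr(w\times\cdots\times w),
\]
and the last term is constant by Lemma \ref{lem:power}(4). Hence $P(w)$ is constant. By Lemma \ref{lem:power}(1), $P(w)$ is the restriction of $\iota_{G\wr\symm_p}$ to $D_pQ$, and these spaces exhaust $B(S\wr C_p)$.
\end{proof}

\begin{rem}
It is essential that the fillings are for $G$ and not for its Sylow subgroup. The generator of $\Omega_1(BC_p)_{(p)}$ does not bound an admissible $C_p$-manifold, since an admissible action on a surface is free. The hypothesis of Proposition \ref{prop:cyclic} removes this class, and with it the toral classes which are excluded in \cite{br2,hanke21}.
\end{rem}

\section{Elementary abelian $2$-groups}\label{sect:elem}

In this section and the next, $\Omega$ denotes oriented bordism. The purpose of this section is to fill all homology classes of order two which come from elementary abelian subgroups. This refines the results of \cite{br1,joachim}, where such classes are represented by manifolds of positive scalar curvature.

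\begin{defn}
Let $G$ be a $2$-group and $d>0$. A class $z\in H_d(G)$ of order $n$ is \emph{fillable} if it has a lift $\tilde z\in\Omega_d(BG)$ such that $n\tilde z=0$ and $\iota(\tilde z)=0$.
\end{defn}

Let $V$ be an elementary abelian $2$-group, and identify $H^*(V;\field)$ with the polynomial algebra on the dual of $V$.

\begin{nota}
For $0\neq v\in V$ and a polynomial $f$, let $\deg_vf$ be the degree in $t$ of $f(-+tv)$. Let $F^i_v\subset H_*(V;\field)$ be the annihilator of the polynomials with $\deg_vf<i$. Let $\beta$ denote the Bockstein on $H_*(V;\field)$, which is dual to $Sq^1$.
\end{nota}

If $V=\langle v\rangle\times V'$ and $x$ is the coordinate dual to $v$, then $\deg_v$ is the degree in $x$.

\begin{lem}\label{lem:span}
For $m\geq4$, $H_m(V;\field)$ is spanned by its subspaces of classes in $F_v^3$, as $v$ runs over the non-zero elements of $V$.
\end{lem}

\begin{proof}
Let $f\neq0$ be homogeneous of degree $m>0$, with $\deg_vf\leq2$ for all $v$. It must be shown that $m\leq3$. The hypothesis passes to restrictions, so one may replace $V$ by a minimal subspace on which the polynomial $f$ is non-zero. Let $r$ be its rank.

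Then $f=\Delta f'$, where $\Delta$ is the product of the non-zero linear forms. Since $\deg_v\Delta=2^{r-1}$, one has $r\leq2$. If $r=1$, then $m=\deg_vf\leq2$. If $r=2$, then $\deg_vf'=0$ for all $v$, so $f'=1$ and $m=3$.
\end{proof}

\begin{lem}\label{lem:projective}
Let $z\in F^3_v$ have degree $n$ and satisfy $\beta z=0$. Then $z$ is the image of a class $\tilde z\in\Omega_n(BV)$ such that $2\tilde z=0$ and $\iota(\tilde z)=0$.
\end{lem}

\begin{proof}
Write $V=\langle v\rangle\times V'$ and argue by descending induction on $i\geq3$ such that $z\in F^i_v$. For $i>n$, $z$ is zero. Define $y\in H_{n-i}(V';\field)$ by $\langle g,y\rangle=\langle x^ig,z\rangle$, so that $z\in F_v^{i+1}$ if and only if $y=0$.

If $i$ is even, then $x^ig=Sq^1(x^{i-1}g)+x^{i-1}Sq^1g$, so $y=0$.

If $i$ is odd, represent $y$ by a closed manifold $B\to BV'$, not necessarily orientable. Put $\nu=\det(TB)\oplus\reals^i$, a bundle of even rank $i+1\geq4$. The total space of $\nu$ is orientable and $-1$ preserves its orientation. Hence the projective bundle $\rp(\nu)$ is an orientable $n$-manifold, which maps to $B\langle v\rangle\times BV'$ by the tautological line bundle and the projection.

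Its $V$-cover is the sphere bundle of $\nu$ over the $V'$-cover of $B$, and this bounds the disc bundle. The only non-trivial element with a fixed point on the disc bundle is $v$, which fixes the zero section, of codimension $i+1$. Thus $\iota[\rp(\nu)]=0$. Reflection in a trivial summand of $\nu$ reverses the orientation of $\rp(\nu)$ and preserves the homotopy class of the map to $BV$, so $2[\rp(\nu)]=0$.

Integration along the fibres shows that $x^jg$ evaluates on $\rp(\nu)$ to $0$ for $j<i$, and to $\langle g,y\rangle$ for $j=i$. Hence $z-[\rp(\nu)]$ is a $\beta$-cycle in $F_v^{i+1}$, to which the inductive hypothesis applies.
\end{proof}

\begin{prop}\label{prop:order_two}
Let $G$ be a $2$-group such that $H_*(G;\field)$ is spanned by the images of the homology of its elementary abelian subgroups. Then, for $n\geq3$, every class of order two in $H_n(G)$ is fillable.
\end{prop}

\begin{proof}
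Such a class is the integral Bockstein of an element of $H_{n+1}(G;\field)$. By the hypothesis and Lemma \ref{lem:span}, it suffices to treat the Bockstein of a class $h\in F_v^3$, for $G=V$ elementary abelian.

Since $Sq^1x^2=0$, the polynomials with $\deg_vf\leq2$ are stable under $Sq^1$. Hence $\beta h\in F_v^3$ and Lemma \ref{lem:projective} applies. As $H_n(V)$ embeds in $H_n(V;\field)$, the resulting bordism class lifts the integral Bockstein of $h$.
\end{proof}

\section{The prime two}\label{sect:two}

Wreath products have homology of unbounded exponent, which is not reached by Section \ref{sect:elem}. This section shows that the higher torsion is fillable for reasons of connectivity.

\subsection{Good $2$-groups}

A \emph{basis} of a finite abelian group is a set of generators for the summands in a decomposition as a direct sum of non-trivial cyclic groups.

\begin{defn}\label{def:good}
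A $2$-group $G$ is \emph{good} if:
\begin{enumerate}
\item[(a)] $H_*(G;\field)$ is spanned by the images of the homology of its elementary abelian subgroups;
\item[(b)] $G$ is generated by involutions;
\item[(c)] the groups $H_d(G)$, $d>0$, have bases in which every element of order at least four has degree at least three and is fillable.
\end{enumerate}
A finite group is \emph{good at $2$} if its Sylow $2$-subgroups are good.
\end{defn}

Proposition \ref{prop:order_two} gives:

\begin{lem}\label{lem:good}
If $G$ is a good $2$-group, then all basis elements of degree at least three in (c) are fillable. In particular, $\ker\iota\to H_n(G)$ is surjective for $n\geq3$.
\end{lem}

\begin{prop}\label{prop:dihedral}
Elementary abelian $2$-groups and dihedral $2$-groups are good.
\end{prop}

\begin{proof}
The first case is clear. Let $G$ be dihedral of order $2n\geq8$. Condition (b) is clear and (a) is due to Quillen \cite{quillen2}.

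The group $H_d(G)$, $d>0$, is elementary abelian unless $d=4j-1$, when it is the sum of $\zed/n$ and an elementary abelian group \cite{handel}. The $j$th power of the Pontrjagin class of the standard representation restricts to a generator of $H^{4j}(C_n)$. Hence the lens space $S^{4j-1}/C_n$ has order $n$ in $H_{4j-1}(G)$, and it can be taken as the basis element of order $n$. It defines a class in the reduced bordism of $BC_n$, which is annihilated by $n$, and it is filled by $G\times_{C_n}D^{4j}$.
\end{proof}

\subsection{Moore spectra}

The following calculation is a form of Browder's formula for the higher Bockstein of a square \cite{browder}.

\begin{lem}\label{lem:D2}
Let $Y=S^d\cup_ne^{d+1}$, where $n\geq2$ is a power of two. The groups $H_j(D_2Y)$ have order at most two, with one exception:
\begin{enumerate}
\item if $d$ is odd, $H_{2d+1}(D_2Y)\cong\zed/2n$;
\item if $d$ is even, $H_{2d}(D_2Y)\cong\zed/n$.
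\end{enumerate}
\end{lem}

\begin{proof}
The cellular chain complex $C$ of $Y$ has generators $a,b$ of degrees $d,d+1$, with $\partial b=na$. Filter $C\otimes C$ by degree and consider the spectral sequence for its homotopy orbits under $C_2$. There are three rows. They are the homology of $C_2$ with coefficients in $\zed(a\otimes a)$, which has sign $(-1)^d$; in the free module generated by $a\otimes b$; and in $\zed(b\otimes b)$, which has sign $(-1)^{d+1}$.

Suppose that $d$ is odd. The first row gives $\zed/2$ in the even total degrees $\geq2d$, and the second gives $\zed$ in degree $2d+1$. The third gives $\zed$ in degree $2d+2$ and $\zed/2$ in the odd degrees $\geq2d+3$. The differential between the two copies of $\zed$ is multiplication by $\pm2n$, and the differential from the second row to the first is zero, since $n$ is even.

Suppose that $d$ is even. The first row gives $\zed$ in degree $2d$ and $\zed/2$ in the odd degrees $\geq2d+1$. The second gives $\zed$ in degree $2d+1$, and the third gives $\zed/2$ in the even degrees $\geq2d+2$. The differential between the two copies of $\zed$ is multiplication by $\pm n$.

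In both cases, at most one copy of $\zed/2$ remains in each of the other total degrees.
\end{proof}

\begin{lem}\label{lem:moore}
Let $G$ be a good $2$-group. There are spectra $Y_0=S^0$ and $Y_\alpha=S^{d_\alpha}\cup_{n_\alpha}e^{d_\alpha+1}$, with $d_\alpha\geq1$, and maps $f_\alpha:Y_\alpha\rightsquigarrow BG_+$, such that:
\begin{enumerate}
\item $f_0\vee\bigvee_\alpha f_\alpha$ induces an isomorphism in integral homology;
\item if $d_\alpha\leq2$, then $n_\alpha=2$;
\item if $d_\alpha=1$, then $f_\alpha$ factors across the map $(BC_2)_+\to BG_+$ induced by an involution;
\item if $d_\alpha\geq3$, then $f_\alpha^*\iota_G$ is pulled back along the collapse $Y_\alpha\to S^{d_\alpha+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_0$ be the base point. Choose a basis $\{z_\alpha\}$ as in Definition \ref{def:good}(c), where $z_\alpha$ has degree $d_\alpha$ and order $n_\alpha$. By (b), the elements of degree one may be taken to be classes of involutions. For these, let $f_\alpha$ be given by $\rp^2\subset BC_2\to BG$.

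In higher degrees, lift $z_\alpha$ to a bordism class $\tilde z_\alpha$ annihilated by $n_\alpha$. If $d_\alpha\geq3$, Lemma \ref{lem:good} allows the choice to be made with $\iota(\tilde z_\alpha)=0$. The map $\tilde z_\alpha:S^{d_\alpha}\rightsquigarrow BG_+$ extends to $f_\alpha$, and (1)--(3) are clear.

The restriction of $f_\alpha^*\iota_G$ to the bottom cell is $\iota(\tilde z_\alpha)$, so (4) follows by exactness.
\end{proof}

\subsection{Products and wreath products}

The following observation converts Lemma \ref{lem:moore}(4) into fillings.

\begin{lem}\label{lem:connectivity}
Let $G$ be a $2$-group, let $Y$ be a connective spectrum whose homology groups are finite $2$-groups, and let $f:Y\rightsquigarrow BG_+$ be injective in homology. Suppose that $f^*\iota_G$ is pulled back along a map $Y\to Y'$, where $Y'$ is $j$-connected. Then every class in $f_*H_j(Y)$ is fillable.
\end{lem}

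\begin{proof}
Lift $z\in H_j(Y)$ to a class $\tilde z\in\Omega_j(Y)$ of the same order. Then $\iota(f_*\tilde z)=\langle f^*\iota_G,\tilde z\rangle$. This is zero, since the image of $\tilde z$ in $\Omega_j(Y')=0$ is trivial.
\end{proof}

\begin{thm}\label{thm:two_closure}
If $G$ and $H$ are good $2$-groups, then so are $G\times H$ and $G\wr C_2$. Hence, if $G$ and $H$ are finite groups which are good at $2$, then so are $G\times H$ and $G\wr\symm_m$.
\end{thm}

\begin{proof}
Condition (b) is clear in both cases. Condition (a) follows from the K\"unneth theorem and the fact that $H_*(G\wr C_2;\field)$ is spanned by the images of the homology of $G\times G$ and $G\times C_2$ \cite{quillen2}. It remains to verify (c). Choose maps $f_\alpha$ for $G$ and $f'_\gamma$ for $H$ as in Lemma \ref{lem:moore}.

The maps $f_\alpha\wedge f'_\gamma$ decompose $H_*(G\times H)$ as the direct sum of the groups $H_*(Y_\alpha\wedge Y'_\gamma)$. If one of the indices is $0$, the summand comes from $G$ or $H$, and (c) holds for it by hypothesis.

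Otherwise, the summand consists of two cyclic groups of order $\min(n_\alpha,n_\gamma)$, in degrees $d_\alpha+d_\gamma$ and $d_\alpha+d_\gamma+1$. If this order is at least four, then $d_\alpha,d_\gamma\geq3$. By Lemmas \ref{lem:stable} and \ref{lem:moore}(4), $(f_\alpha\wedge f'_\gamma)^*\iota_{G\times H}$ is then pulled back from $S^{d_\alpha+d_\gamma+2}$. Both generators are fillable by Lemma \ref{lem:connectivity}, so $G\times H$ is good.

Since $B(G\wr C_2)_+\simeq D_2(BG_+)$, the extended square of $f_0\vee\bigvee f_\alpha$ gives a decomposition
\[
H_*(G\wr C_2)\cong\bigoplus_{\alpha<\gamma}H_*(Y_\alpha\wedge Y_\gamma)\ \oplus\ \bigoplus_\alpha H_*(D_2Y_\alpha),
\]
where the indices are ordered and include $0$. The summands of the first kind come from $G\times G$ and have just been treated. The summand $H_*(D_2Y_0)=H_*(C_2)$ has exponent two in positive degrees. For the others, write $d=d_\alpha$ and use Lemma \ref{lem:D2}.
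\begin{itemize}
\item If $d\geq3$, then $(D_2f_\alpha)^*\iota_{G\wr C_2}=P(f_\alpha^*\iota_G)$, by Lemmas \ref{lem:power}(1) and \ref{lem:stable}. By Lemma \ref{lem:moore}(4) and the naturality of $P$, this class is pulled back from $D_2S^{d+1}$, which is $(2d+1)$-connected. A generator of order at least four has degree $2d$ or $2d+1$, so it is fillable by Lemma \ref{lem:connectivity}.
\item If $d=2$, then $n_\alpha=2$ and there is no element of order four.
\item If $d=1$, the only generator of order four has degree three. By Lemma \ref{lem:moore}(3), it comes from the dihedral group $C_2\wr C_2$. The Thom map $\Omega_3\to H_3$ is an isomorphism for every space, so Proposition \ref{prop:dihedral} and Lemma \ref{lem:good} show that $\iota$ vanishes on $\Omega_3(B(C_2\wr C_2))$. The generator is therefore fillable.
\end{itemize}
Thus $G\wr C_2$ is good.

Finally, if $S$ is a Sylow $2$-subgroup of a finite group $G$, then a Sylow $2$-subgroup of $G\wr\symm_m$ is a product of groups $S\wr C_2\wr\cdots\wr C_2$. This gives the last statement.
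\end{proof}

\section{Metrics of positive scalar curvature}

\subsection{Examples of good groups}

\begin{prop}\label{prop:examples}
\
\begin{enumerate}
\item The class of finite groups which are good at every prime contains the dihedral groups and the symmetric groups. It is closed under products and under $G\mapsto G\wr\symm_m$.
\item Every finite Coxeter group is good at all odd primes. It is good at $2$ if it has no factor of type $D_{2k}$ ($k\geq2$), $E_7$, $E_8$ or $H_4$.
\end{enumerate}
\end{prop}

\begin{proof}
The trivial group is good at every prime, and $\symm_m=1\wr\symm_m$. Hence (1) follows from Propositions \ref{prop:cyclic} and \ref{prop:dihedral} and Theorems \ref{thm:odd_closure} and \ref{thm:two_closure}.

For (2), it suffices to treat irreducible Coxeter groups; types $A_n$, $B_n$ and $I_2(m)$ are covered by (1). Let $p$ be odd. The group of type $D_n$ contains $\symm_n$ with index a power of two. Every element of a finite Coxeter group is conjugate to its inverse \cite{gp}, so Proposition \ref{prop:cyclic} applies whenever the Sylow $p$-subgroup is cyclic. In the remaining cases, there is a subgroup of index prime to $p$ as follows, and Theorem \ref{thm:odd_closure} applies.
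\[
\begin{array}{l|l|l}
\text{type}&p&\text{subgroup}\\ \hline
F_4,\ H_4&3&\symm_3\times\symm_3\\
H_4&5&I_2(5)\times I_2(5)\\
E_6,\ E_7&3&\symm_3\wr\symm_3\\
E_8&3&(\symm_3\wr\symm_3)\times\symm_3\\
E_8&5&\symm_5\times\symm_5
\end{array}
\]

At the prime two, the following inclusions have odd index: $B_{2k}\subset D_{2k+1}$, $B_4\subset F_4$, $D_5\subset E_6$ and $C_2^3\subset H_3$.
\end{proof}

\subsection{The non-spin case}

\begin{prop}\label{prop:homology}
Let $G$ be good at every prime and let $n\geq3$. Then the image of $\Omega_n^{SO}(BG)\to H_n(G)$ is equal to $H_n^+(G)$.
\end{prop}

\begin{proof}
The $2$-primary part of $H_n(G)$ is the image of the homology of a Sylow $2$-subgroup. It lies in $H_n^+(G)$, by Lemma \ref{lem:good} and Proposition \ref{prop:fill}.

Let $p$ be odd. The $p$-primary part of the image of $\Omega^{SO}_n(BG)$ is the image of the $p$-primary part of the finite group $\widetilde\Omega_n^{SO}(BG)$, hence of that of $\widetilde\Omega^{Spin}_n(BG)$. It lies in $H_n^+(G)$, by Propositions \ref{prop:odd_fill} and \ref{prop:fill}.
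\end{proof}

\begin{thm}\label{thm:nonspin}
Let $N$ be a closed connected orientable manifold of dimension at least five whose universal cover is not spin. Suppose that $\pi_1(N)$ is a finite group which is good at every prime. Then $N$ admits a metric of positive scalar curvature.

In particular, this holds if $\pi_1(N)$ is one of the following:
\begin{enumerate}
\item a symmetric group;
\item a group obtained from dihedral and symmetric groups by forming products and wreath products with symmetric groups;
\item a finite Coxeter group without a factor of type $D_{2k}$ ($k\geq2$), $E_7$, $E_8$ or $H_4$.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Theorem \ref{thm:bordism}(2) with Propositions \ref{prop:homology} and \ref{prop:examples}.
\end{proof}

\begin{cor}
The conclusion of Theorem \ref{thm:nonspin} also holds if $\pi_1(N)$ is a graph product of finitely many groups which are good at every prime, for example a right-angled Coxeter group.
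\end{cor}

\begin{proof}
The classifying space of a graph product is the polyhedral product of the classifying spaces of the vertex groups over the flag complex of the graph. By the stable splitting of polyhedral products \cite{bbcg}, its bordism is spanned by that of the subgroups attached to the complete subgraphs. These subgroups are products of vertex groups, so Proposition \ref{prop:homology} applies to them. Conclude by Theorem \ref{thm:bordism}(2).
\end{proof}

\subsection{The spin case}

\begin{thm}\label{thm:spin}
Let $N$ be a closed connected spin manifold of dimension $n\geq5$ whose fundamental group $G$ is finite and good at all odd primes; for example, $G$ may be any finite Coxeter group. Then $N$ admits a metric of positive scalar curvature if and only if the cover of $N$ corresponding to a Sylow $2$-subgroup does.

Consequently, the spin case of the Gromov--Lawson--Rosenberg conjecture holds for $G$ if it holds for a Sylow $2$-subgroup of $G$.
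\end{thm}

\begin{proof}
Necessity is clear. For the converse, let $z$ be the class of $N$ in $\Omega_n^{Spin}(BG)$. By Theorem \ref{thm:bordism}(1), it suffices to show that $z$ vanishes in each localization of the finitely generated group $A=\Omega^{Spin}_n(BG)/\Omega_n^{Spin,+}(BG)$.

At $2$, the argument is that of \cite{ks}. Let $\phi$ be the transfer to the Sylow $2$-subgroup followed by the map back to $BG$. As a stable self-map of $BG_+$, it is a $2$-local equivalence, since it acts on homology by an odd integer. It preserves $\Omega_n^{Spin,+}(BG)$. Hence it induces a surjective, and therefore bijective, endomorphism of $A_{(2)}$. By hypothesis $\phi(z)=0$ in $A$, so $z=0$ in $A_{(2)}$.

In particular, an odd multiple of $z$ is represented by a manifold of positive scalar curvature. Hence the underlying class $z_0\in\Omega^{Spin}_n$ has trivial $\alpha$-invariant, so $z_0=0$ in $A$ by Stolz's theorem \cite{stolz}. The class $z-z_0$ has finite order, and its odd-primary components vanish in $A$ by Propositions \ref{prop:odd_fill} and \ref{prop:fill}. Thus $z$ vanishes in $A_{(p)}$ for every odd $p$.

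The final statement holds because the vanishing of the Rosenberg index passes to finite covers.
\end{proof}

\begin{rem}
The arguments of Section \ref{sect:two} use the $2$-local decomposition of $MSO\wedge BG_+$ by Moore spectra, which has no analogue for $MSpin$. For this reason they do not prove the spin case of the conjecture for the Sylow $2$-subgroups of the symmetric groups. By Theorem \ref{thm:spin}, that statement would suffice to complete the spin case for $\symm_m$.
\end{rem}

\end{document}
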